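# HOW FAR APART TWO HOMOTOPIC HEEGAARD SPLITTINGS CAN BE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Homotopic incompressible surfaces are isotopic. We show that the analogous statement for Heegaard splittings fails by a margin linear in the genus. For every $k\ge 3$ there is a one-cusped hyperbolic 3-manifold with two splittings of genus $7k$ which are homotopic, and Nielsen equivalent on both sides, but have no common stabilization of genus less than $8k-2$.

## 1. INTRODUCTION AND PRELIMINARIES

Two Heegaard splittings of a 3-manifold become isotopic after enough stabilizations, and the basic question in comparing them is what determines how many are needed. There are upper bounds in terms of the two genera [RS], [Jo2], and there are pairs which need a number of stabilizations proportional to their genus [HTT], [Jo1], [Ba], [Ta]. One might hope that the answer is a matter of homotopy theory. Homotopic incompressible surfaces are isotopic [Wa]. The classical way to distinguish splittings is by the Nielsen classes of the generating sets they determine [BCZ], [LM]. The lower bound of [HTT] is proved by homotoping the surfaces to harmonic maps.

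Here we show that homotopy theory does not determine the answer, even up to a bounded error. For each $k\ge3$ we construct a one-cusped hyperbolic manifold with two splittings of genus $7k$ that are homotopic on both sides, yet need at least $k-2$ stabilizations to become isotopic (Theorem 5.2). We know of no earlier homotopic pair shown to need more than one.

The manifold is a union of two tangles. The Heegaard genus of each drops by $k-1$ when its two strings are joined by an annulus, a mechanism that comes from the degeneration of tunnel number [Mo], [LQ], [SW]. Either annulus can be placed in a collar of the boundary, but the two would cross. A homotopy can use both at once, and an isotopy cannot. We prove that passing from one to the other forces the splitting surface to compress to a weakly incompressible surface, of the kind studied by Jones and Scharlemann [JS], and that this surface pays for both tangles. The sweep-out arguments adapt those of [Ha], [BS], [ST] and [Jo1].

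Our examples have torus boundary and we do not treat closed manifolds. Nor do we improve the general upper bound of [Jo2].

All manifolds are compact and orientable. For a 3-manifold $Y$, $g(Y)$ is the least genus of a Heegaard splitting, with any partition of $\partial Y$.

**Definition 1.1.** *Let $E$ have a single torus boundary $T$, and write its splittings as $V\cup_PW$ with $T\subset V$. Two splittings are* homotopic *if there are homeomorphisms $V_1\to V_2$ and $W_1\to W_2$, each homotopic in $E$ to the inclusion.*

**Remarks:** The surfaces $P_1$ and $P_2$ are then homotopic. We do not ask that the two homeomorphisms agree on $P_1$.

**Definition 1.2.** *A separating surface is* bicompressible *if it has compressing disks on both sides. It is* weakly incompressible *if every such disk on one side meets every such disk on the other.*

We use four standard facts.

(A) For irreducible manifolds, Heegaard genus is additive under boundary connected sum, and attaching a 1-handle to one boundary component raises it by one [CG, Lemma 1.1]. Attaching a 2-handle, or Dehn filling, does not raise it.

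(B) If $Y_1$ and $Y_2$ are glued along a closed connected surface $L$, their splittings can be amalgamated, so $g(Y_1\cup Y_2)\le g(Y_1)+g(Y_2)-g(L)$ [Sch].

(C) Let $L$ be a closed, connected, bicompressible, weakly incompressible surface in an irreducible manifold, not contained in a ball. If $L$ is compressed maximally to one side, each resulting component other than a sphere is incompressible ([CG]; see the proof of [JS, Lemma 1.3]).

(D) A connected incompressible surface in $\Sigma\times I$, with boundary in $\Sigma\times\{1\}$, is parallel to a subsurface of $\Sigma\times\{1\}$ [Wa, Proposition 3.1].

A curve in a surface $\Sigma$ is *interior* if it is essential and not peripheral. Let $d$ denote distance in the curve complex. A multicurve *avoids* a set $\mathcal D$ of interior curves if no measure of full support on it lies in the closure of $\mathcal D$ in $\mathcal{PML}(\Sigma)$. The next lemma is a form of the argument of Kobayashi and Hempel [He].

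**Lemma 1.3.** *Let $\Sigma$ have genus at least two, and let $\mathcal D$ and $\mathcal D'$ each be avoided by some multicurve. Then $d(\mathcal D,\psi\mathcal D')$ is unbounded as $\psi$ ranges over any finite index subgroup of the mapping class group.*

**Proof:** Take a pseudo-Anosov map $\phi$ in the subgroup, with attracting and repelling laminations $\lambda^\pm$. High powers of the twist along a multicurve carry $\lambda^\pm$ close to a measure of full support on it. So after moving $\mathcal D$ and $\mathcal D'$ by elements of the subgroup, we may assume $\lambda^+\notin\overline{\mathcal D}$ and $\lambda^-\notin\overline{\mathcal D'}$. Then $\phi^n\mathcal D'$ converges uniformly to $\lambda^+$.

If curves $c_n$ converge to $\lambda^+$ and $c_n'$ is disjoint from $c_n$, then the $c_n'$ also converge to $\lambda^+$, since $\lambda^+$ is filling and uniquely ergodic. Hence a bound on $d(\mathcal D,\phi^n\mathcal D')$ would put $\lambda^+$ in $\overline{\mathcal D}$. □

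For a surface $L$, let $n(L)$ be the largest number of disjoint, pairwise non-parallel curves in $L$ that bound no disk in $L$. It is at most three times the total genus if $L$ is closed, and at most $\max(1,3|\chi(L)|)$ if $L$ is connected.

**Lemma 1.4.** *Let $\Sigma\times[0,1]\subset Y$, where the levels $\Sigma_t$, $0<t<1$, are properly embedded and separating. Let $\mathcal D_0,\mathcal D_1$ be sets of interior curves such that any essential curve of $\Sigma_t$ bounding a disk on the side of $\Sigma_i$ belongs to $\mathcal D_i$. Let $L\subset Y$ be a surface in general position with respect to the levels. Suppose $\partial L$ misses the product, and $L$ misses $\partial\Sigma\times[0,1]$, $c_0\times\{0\}$ and $c_1\times\{1\}$ for some $c_i\in\mathcal D_i$.*

1. *If an essential curve of $\Sigma_t$ bounds a disk in $L$, then the disk contains a curve of $L\cap \Sigma_t$ that belongs to $\mathcal D_0\cup\mathcal D_1$.*
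2. *If $d(\mathcal D_0,\mathcal D_1)>n(L)+5$, then for some regular $t$ no curve of $L\cap\Sigma_t$ is interior.*

**Proof:** For (1), take a curve in the disk which is innermost among those essential in $\Sigma_t$. It is null-homotopic on one side of $\Sigma_t$, and Dehn's lemma applies.

For (2), suppose that every regular level contains an interior curve. Choose a regular level near each end and one between each two consecutive critical values. The curves of consecutive chosen levels can be made disjoint in $\Sigma$. Call a level *low* if its curves all miss some member of $\mathcal D_0$, and *high* if they all miss some member of $\mathcal D_1$. The first level is low and the last is high.

Take the last low level, and the first high level not before it. If no chosen level lies between them, then $d(\mathcal D_0,\mathcal D_1)\le3$. Otherwise let $a\le b$ be the first and last chosen levels between them. By (1), no essential curve at the chosen levels from $a$ to $b$ bounds a disk in $L$. The isotopy classes of the interior curves at these levels span a connected subgraph of the curve complex.

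For each such class that occurs at neither $a$ nor $b$, choose a representative on $L$. Suppose two of these, $c$ and $c'$, cobound an annulus in $L$. Follow the annulus from $c$ until it reaches $c'$ or first meets $\Sigma_a\cup\Sigma_b$ in a core curve. Its other curves of intersection with $\Sigma_a\cup\Sigma_b$ are inessential in $\Sigma$, so it can be modified to give a homotopy inside $\Sigma\times[a,b]$. Thus $c$ is isotopic in $\Sigma$ to $c'$, or to a curve at level $a$ or $b$, a contradiction.

So there are at most $n(L)$ such classes, and a path of length at most $n(L)+1$ joins a curve at level $a$ to one at level $b$. Two more steps at each end reach $\mathcal D_0$ and $\mathcal D_1$. □

When $c_i$ bounds a disk outside the product, the condition that $L$ miss it can be arranged by pushing $L$ radially off that disk.

## 2. A TANGLE WHOSE GENUS DROPS

Fix $k\ge3$ and put $h=4k$.

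Let $U_0$ be a handlebody of genus $h$. Let $w_1,\dots,w_k\subset\partial U_0$ be disjoint annuli with connected complement $S$. Let $J_1,\dots,J_k$ be solid tori, each with a longitudinal annulus $x_j$ in its boundary. Form the boundary connected sum $U$ of $U_0$ and the $J_j$ along disks $D_j\subset S$ that miss the $x_j$.

Let $F$ be a surface of genus $h-1$ with four boundary circles, and let $U_0'=F\times I$. Let $w'_1,\dots,w'_{k-1}\subset F\times\{0\}$ be disjoint annuli with connected complement $S'$. Form $U'$ by attaching $k-1$ solid tori $J'_j$, with longitudinal annuli $x'_j$, along disks $D'_j\subset S'$.

Delete the $w_j$ and $x_j$ from $\partial U$. Delete the $w'_j$, the $x'_j$, $F\times\{1\}$ and the four vertical annuli $\partial F\times I$ from $\partial U'$. Each remaining surface has genus $h-k$ and $4k$ boundary circles. Identify them to a single surface $H$ in such a way that the deleted annuli line up in two long annuli:

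- $a$ consists of a vertical annulus, then $w_1,w'_1,w_2,\dots,w_k$, then another vertical annulus;
- $b$ is formed in the same way from the $x_j$, the $x'_j$ and the other two vertical annuli.

Put $X=U\cup_HU'$. Writing $F$ for $F\times\{1\}$, we have $\partial X=F\cup a\cup b$, a surface of genus $h+1$. Let $X^+$ denote either orientable manifold obtained from $X$ by gluing $a$ to $b$, sub-annulus to sub-annulus. We number the parts of $b$ from whichever end makes $x_j$ match $w_j$.

Both manifolds have visible splittings. Let $\omega_j$ be a vertical arc from $F$ to $w'_j$. Let $\xi_j$ be an arc that runs vertically from $F$ to $D'_j$ and then across $J'_j$ to $x'_j$. Removing these arcs turns $U'$ into a collar of $H$ with $k-1$ one-handles, which run along spanning arcs of the $w'_j$. So the $\xi_j$ and $\omega_j$ are tunnels for a splitting of $X$ of genus $h+2k-1$.

In $X^+$, each $J_j$ becomes a collar of $w_j$, and $D_j$ becomes the cocore of a 1-handle. So $U$ becomes a handlebody $U^+$ of genus $h+k$. In the same way $U'$ becomes a compression body on $\partial X^+$, with $k-1$ tunnels $\xi_j\cup\omega_j$. This is a splitting of $X^+$ of genus $h+k$.

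Let $\mathcal D(U)$ and $\mathcal D(U')$ be the sets of essential curves in $H$ that bound disks in $U$ and in $U'$.

**Lemma 2.1.** *The choices can be made so that*

1. *$g(X)=h+2k-1$ and $g(X^+)=h+k$;*
2. *the core of $w_1$ has distance more than $20h$ from the meridians of $U_0$, and $d(\mathcal D(U),\mathcal D(U'))>20h$.*

**Proof:** We begin with a model. First omit the string $b$, so that the $J_j$, the $J_j'$ and two boundary circles of $F$ are absent, and take the cores of the $w_j$ to be meridians of $U_0$. The resulting manifold is homotopy equivalent to $U_0$ with $k-1$ annuli attached along null-homotopic curves. Its group is free of rank $h+k-1$.

Now drill out an arc with both ends on $F$, lying in a small vertical column and knotted as the sum of $k-1$ trefoils. Put it in bridge position with $k$ minima below $H$ and $k-1$ maxima above. This gives a manifold $X$ of the required form. Its group is the free product of the free group and the knot group, and the core of $a$ is trivial in it.

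The knot group maps onto $\mathbb Z_3^{k-1}\rtimes\mathbb Z_2$, where $\mathbb Z_2$ acts by $-1$. So there are surjections
$$\theta_1:\pi_1X\to\mathbb Z_3^{\,h+2k-2}\rtimes\mathbb Z_2,\qquad\theta_2:\pi_1X\to\mathbb Z_3^{\,h+k-1},$$
the second of which kills the cores of $a$ and $b$. The first target has rank $h+2k-1$. The second map extends to a surjection of $\pi_1X^+$ onto $\mathbb Z_3^{h+k}$. Since $X$ and $X^+$ have connected boundary, rank is a lower bound for genus, and (1) follows.

Suppose we cut along a connected separating surface and reglue by a homeomorphism that fixes its boundary and preserves the restrictions of $\theta_1$ and $\theta_2$. Then both surjections survive, and so does (1). Such homeomorphisms form a subgroup of finite index.

The meridians of a handlebody are nowhere dense in $\mathcal{PML}$ [Ma]. So by Lemma 1.3 we can reglue along a parallel copy of $\partial U_0$ to obtain the first condition of (2). Now $S$ is incompressible in $U_0$. Of course $S'$ is incompressible in $U_0'$.

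To reglue along $H$, we need multicurves that avoid $\mathcal D(U)$ and $\mathcal D(U')$. Choose disjoint arcs $\lambda_j\subset S-\bigcup_i D_i$, where $\lambda_j$ has both ends on $\partial D_j$ and closes up across $D_j$ to a non-separating curve of $S$. Complete each $\lambda_j$ to a curve by an essential arc in the pair of pants $H\cap J_j$. Any curve $\gamma$ that is close in $\mathcal{PML}$ to a measure of full support on this multicurve contains arcs parallel to all the $\lambda_j$.

Suppose that such a $\gamma$ bounds a disk in $U$, meeting the $D_j$ minimally. An outermost subdisk cannot lie in a $J_j$, since its boundary would be a longitude. So it lies in $U_0$. As $S$ is incompressible, the boundary of the subdisk also bounds a disk in $S$. By minimality that disk contains some other $D_i$, and so contains the arc of $\gamma$ parallel to $\lambda_i$. This contradicts the choice of $\lambda_i$.

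The same argument applies to $U'$, and Lemma 1.3 gives the second condition of (2). □

Fix these choices. No peripheral curve of $H$ bounds a disk in $U$ or in $U'$, so Lemma 1.4 applies to a collar of $H$.

**Proposition 2.2.** *$X$ is irreducible and $F$ is incompressible in $X$. Let $L\subset X$ be a connected incompressible surface, not a sphere, whose boundary (possibly empty) consists of peripheral curves of $F$. If $|\chi(L)|<2h-2$, then $L$ is an annulus and can be isotoped into a neighborhood of $a\cup b$.*

**Proof:** Given a sphere, or a disk with boundary in $F$, Lemma 1.4(2) lets us assume that it meets $H$ in no interior curve. By Lemma 1.4(1) it meets $H$ in no peripheral curve either. Surgery then moves it off $H$. Since $U$ and $U'$ are irreducible and $F$ is incompressible in $U'$, the first statement follows.

For $L$ we have $n(L)<6h$. So we may isotope $L$ to meet $H$ only in peripheral curves, and these are essential in $L$. The pieces of $L$ in $U$ and $U'$ are incompressible, so we may also isotope $L$ off all the $D_j$ and $D'_j$. Each piece now lies in a solid torus, in $U_0$, or in $U'_0$. Each has $|\chi|<2h-2$, and none is closed.

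The pieces in the solid tori are annuli. A piece in $U_0$ can be isotoped into a collar of $\partial U_0$, by Lemma 1.4 applied to that collar with $\mathcal D_1$ the core of $w_1$. For a piece in $U_0'$, slide any boundary curves on the top face across the vertical annuli to the bottom face.

By (D), each piece in $U_0$ or $U_0'$ is parallel to a subsurface bounded by curves parallel to the $w_j$, to the $w'_j$, or to $\partial F$. Such a subsurface is an annulus, or else contains a copy of $S$ or $S'$ and has $|\chi|\ge2h-2$. So all the pieces are annuli, and they can be pushed into a neighborhood of $a\cup b$. Since this neighborhood consists of solid tori, $L$ is not a torus. □

## 3. TWO HOMOTOPIC SPLITTINGS

Take two copies $X_1,X_2$ of $X$, with long annuli $a_i,b_i$. Glue them along $F$ so that the four annuli form a single torus, in the cyclic order
$$a_1,\ a_2,\ b_1,\ b_2 .$$
By Lemma 1.3 we may also arrange that the cores $c_0$ and $c_1$ of the two annuli $w'_1$ have distance more than $20h$ in $F$.

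Attach to this torus a collar $C=O\times S^1$, in which the circles $\{pt\}\times S^1$, or *fibers*, are parallel to $\partial F$. Call the result $E$, and its boundary $T$. By Proposition 2.2, $E$ is irreducible, and so aspherical, and $F$ is incompressible in it. We think of $X_1$ as lying below $X_2$.

Regard the annulus $O$ as a disk with a small hole. Its outer boundary consists of four arcs, which we also call $a_1,a_2,b_1,b_2$. Put the hole near the common endpoint of $b_1$ and $b_2$. Let $\rho_i\subset O$ be a band that joins the whole arc $a_i$ to the whole arc $b_i$. Then $X_i^+=X_i\cup(\rho_i\times S^1)$ is a copy of $X^+$ in $E$. The two bands cross.

Each band gives a decomposition of $E$:
$$E=X_1\cup Z_1\cup X_2^+=X_1^+\cup Z_2\cup X_2 .$$
Here $Z_i$ is the product of a closed surface and an interval, with one level fiber drilled out. It is built from $T\times I$ and a collar of its lower boundary by adding one 1-handle and one 2-handle. The 1-handle is a short arc from the hole. The cocore of the 2-handle is a loop $\mu$ around the hole.

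In each decomposition, amalgamate this splitting of $Z_i$ with the splittings of Section 2, and then stabilize once. We obtain splittings $V_1\cup_{P_1}W_1$ and $V_2\cup_{P_2}W_2$, each of genus
$$(h+2k-1)+1+(k-1)+1=7k .$$

**Proposition 3.1.** *These two splittings are homotopic.*

**Proof:** Take a base point on $F$, and let $\Pi\subset\pi_1E$ be the peripheral subgroup, attached by the short arc from the hole. The cores of the 1-handles of $W_i$ give a tuple that generates $\pi_1E$. Those of $V_i$ give a tuple that generates $\pi_1E$ together with $\Pi$.

A Nielsen move permutes the entries, inverts one, or multiplies one on either side by another. For $V_i$ we also allow multiplication by an element of $\Pi$. Each move is realized by a homeomorphism of the compression body. As $E$ is aspherical, it suffices to show that the tuples are Nielsen equivalent on each side. An entry that lies in the subgroup generated by the other entries (and $\Pi$, for $V_i$) may be replaced by any other element of that subgroup.

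We name some loops in $X^+$, joining $U_0$ to the base point by a vertical arc.

- $y=(y_1,\dots,y_h)$ is a basis of $\pi_1U_0$. With the cores $x=(x_1,\dots,x_k)$ of the $J_j$, it forms a basis of $\pi_1U$.
- $\tau_j\subset X$ consists of a spanning arc of $w'_j$ and two paths in $U$.
- $\sigma_j$ runs in $U_0$ to $w_j$, crosses to $x_j$, and returns through $D_j$. Thus $(y,\sigma)$ is a basis of $\pi_1U^+$, and it generates $\pi_1X^+$.
- $\xi_j,\omega_j\subset X$ are the tunnels of Section 2, closed up along $b$ and $a$ toward one matching pair of ends of these annuli.
- $\eta\subset\partial X^+$ crosses once from that end of $b$ to that end of $a$.
- $\sigma'_j=\xi_j\,\eta\,\omega_j^{-1}$ is the tunnel $\xi_j\cup\omega_j$ of $X^+$.

In $X^+$ a spanning arc of $w'_j$ is also a spanning arc of $x'_j$, and so is homotopic through $J'_j$ into $H\subset U$. Therefore
$$\tau_j=u\,\sigma_j\,u'\,\sigma_{j+1}^{-1}\,u''\quad\text{for some } u,u',u''\in\langle y,x\rangle.\tag{$*$}$$

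In $X_2^+$, choose the pair of ends so that $\eta$ runs along the side of $\rho_2$ that is parallel to $a_1$. Then $\eta$ is homotopic in $E$ into $X_1$. Make the symmetric choice in $X_1^+$.

With subscripts to indicate the tangle, the four tuples are
$$\begin{array}{ll}
V_1:\ (y,x,\tau)_1,\ (\sigma')_2,\ 1;\qquad & V_2:\ (y,\sigma)_1,\ (\xi,\omega)_2,\ 1;\\
W_2:\ (y,x,\tau)_2,\ \mu,\ (\sigma')_1,\ 1;\qquad & W_1:\ (y,\sigma)_2,\ \mu,\ (\xi,\omega)_1,\ 1.
\end{array}$$

In the tuple for $V_1$, replace the last entry by the loop $\sigma_1$ of $X_1^+$. By $(*)$ we can then exchange $\tau_1$ for $\sigma_2$, then $\tau_2$ for $\sigma_3$, and so on. The $x_j$ now lie in $\langle y,\sigma\rangle$ and can be replaced by $1$. We arrive at $(y,\sigma)_1,(\sigma')_2$ together with $k$ trivial entries. In particular these entries, with $\Pi$, generate $\pi_1E$.

In the tuple for $V_2$, the loop $\eta$ of $X_2^+$ lies in the subgroup generated by $(y,\sigma)_1$. So each $\xi_j$ can be exchanged for $\sigma'_j$. The $\omega_j$ are now redundant and can be replaced by $1$. We arrive at the same tuple.

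The argument for $W_2$ and $W_1$ is identical, with the two tangles interchanged and with $\mu$ in place of $\Pi$. □

## 4. HOW A SURFACE OF SMALL GENUS COMPRESSES

The two copies of $U'_0$ form a product $F\times[0,1]$. Extend it across $C$, so that $\partial F\times[0,1]$, $c_0\times\{0\}$ and $c_1\times\{1\}$ lie in $T$. Each level $F_t$ with $0<t<1$ cuts $E$ into two copies of $X$. Every closed surface in the interior of $E$ misses these parts of $T$, so Lemma 1.4 applies to it with $\mathcal D_i=\{c_i\}$.

**Definition 4.1.** *A* main part *is a compact connected subsurface of some $F_t$ whose complement consists of disks and of collars of $\partial F_t$. A* standard surface *is the union of $F$ and $\alpha\times S^1$, where $\alpha\subset O$ is a pair of disjoint arcs that join the four endpoints of the arcs $a_i,b_i$.*

A standard surface has genus $h+1$. Since $O$ is planar, $\alpha$ cannot join opposite points. So for one value of $i$, it joins the two ends of $a_i$ and the two ends of $b_i$. One side of the surface is then a copy of $X$, which we call *heavy*. The other is a copy of $X^+$, which we call *light*. A fiber has been drilled out of one of the two.

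By Lemma 2.1, (A) and (B),
$$g(\text{heavy side})\ge h+2k-1,\qquad h+k\le g(\text{light side})\le h+k+1 .$$
As $k\ge3$, the two sides are distinguished by their genus. So the terms heavy and light make sense for any surface isotopic to a standard one.

Let $\mathcal K$ be a finite union of main parts at distinct levels. A main part is not contained in a ball, so $E-\mathcal K$ is irreducible. Call a closed connected surface *admissible* if it has genus less than $2h$, misses $\mathcal K$, separates $E$, and has part of $\mathcal K$ on each side. Call it *terminal* if it is also incompressible in $E-\mathcal K$.

**Proposition 4.2.**

1. *A closed incompressible surface of genus less than $h$ in $E$ is parallel to $T$. Hence every closed connected surface of genus less than $h$ separates $E$.*
2. *A terminal surface is isotopic to a standard surface.*
3. *The light sides of two disjoint terminal surfaces intersect.*

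**Proof:** (1) By Lemma 1.4, the surface can be isotoped to meet some $F_t$ only in peripheral curves. By Proposition 2.2 it can then be isotoped into $C$, so it is parallel to $T$. An arbitrary surface of genus less than $h$ therefore compresses to spheres and copies of $T$, and is null-homologous.

(2) A terminal surface $L$ meets the levels that contain $\mathcal K$ only in inessential and peripheral curves. The inessential curves bound disks that miss $\mathcal K$, and can be removed by an isotopy in $E-\mathcal K$. These levels then cut $L$ into incompressible pieces.

By (D), a piece between two consecutive levels is a copy of $F$ or an annulus near $\partial F\times[0,1]$. Annuli alone would not separate the main parts, so some piece is a copy of $F$. Since $|\chi(F)|=2h$ and $|\chi(L)|\le4h-4$, each other piece has $|\chi|\le2h-4$. By Proposition 2.2, the other pieces are all annuli and can be pushed into $C$.

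So $L$ is the union of a copy of $F$ and two annuli in $C$ whose boundaries are fibers. Such annuli are isotopic to unions of fibers.

(3) The argument for (2) applies to the two surfaces simultaneously and keeps them disjoint. If the light sides were disjoint, one would determine a path in $O$ from $a_1$ to $b_1$, and the other a disjoint path from $a_2$ to $b_2$. This is impossible in a planar surface, given the cyclic order of the four arcs. □

Let $L$ be admissible, and compress it along a disk $D\subset E-\mathcal K$. If there are two resulting components, one has genus less than $h$. So in every case each component separates $E$. Any two main parts that $L$ separates are separated by one of the components. By induction and Proposition 4.2(2), every admissible surface therefore has genus at least $h+1$.

It follows that exactly one component has genus greater than $h$, and that this component divides up $\mathcal K$ just as $L$ does. Call it $L_D$. The *descendants* of $L$ are the surfaces obtained by repeating this operation any number of times, up to isotopy in $E-\mathcal K$. Their sides correspond to the sides of $L$. Every admissible surface has a terminal descendant, and an admissible surface of genus $h+1$ is terminal.

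If $\Omega$ and $\Omega'$ are the sides of $L$, put
$$\operatorname{ex}(\Omega)=g(\Omega)-g(L),\qquad\beta(L)=g(L)+\operatorname{ex}(\Omega)+\operatorname{ex}(\Omega').$$
For a Heegaard surface, $\beta$ is just the genus. A heavy side has $\operatorname{ex}\ge2k-2$, and a light side has $\operatorname{ex}\ge k-1$.

**Lemma 4.3.** *Suppose $D\subset\Omega$, and let $\Omega_D\subset\Omega$ be the corresponding side of $L_D$. Then $\operatorname{ex}(\Omega_D)\le\operatorname{ex}(\Omega)$ and $\beta(L_D)\le\beta(L)$.*

**Proof:** Both sides of $L$ are irreducible, since $L$ does not lie in a ball. Let $\Omega'_D$ be the other side of $L_D$.

If $\partial D$ is non-separating, then (A) gives $g(\Omega_D)=g(\Omega)-1$ and $g(\Omega'_D)\le g(\Omega')$, while $g(L_D)=g(L)-1$.

Otherwise $\Omega$ is the boundary connected sum of $\Omega_D$ and a manifold $Y$, which is cut off by the discarded component $L'$. By (A) and (B),
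$$g(\Omega_D)=g(\Omega)-g(Y),\qquad g(\Omega'_D)\le g(\Omega')+g(Y)-g(L').$$
Also $g(L_D)=g(L)-g(L')$ and $g(Y)\ge g(L')$. In either case both inequalities follow. □

**Proposition 4.4.** *Let $R$ be admissible, with $\beta(R)<8k-2$. Then the heavy sides of all the terminal descendants of $R$ correspond to the same side of $R$.*

**Proof:** Suppose not. Among the descendants of $R$ that themselves have terminal descendants of both kinds, choose $L$ of least genus. It is not terminal, so $g(L)\ge h+2$. For each compressing disk $D\subset E-\mathcal K$, all the terminal descendants of $L_D$ are of one kind, which we call the kind of $D$. Disks of both kinds occur.

If $D$ and $D'$ are disjoint, then $L_D$ and $L_{D'}$ have a common descendant, obtained by compressing along both disks. So disjoint disks are of the same kind.

Surgery along outermost arcs joins any two disks on the same side of $L$ by a sequence of compressing disks in which consecutive terms are disjoint. Hence all the disks in $\Omega$ are of one kind, and all the disks in $\Omega'$ are of the other. In particular, $L$ is bicompressible and weakly incompressible in $E-\mathcal K$.

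Compress $L$ maximally into $\Omega$, and separately into $\Omega'$. By (C) we obtain disjoint terminal descendants $L_-$ and $L_+$, with disjoint sides $\Omega_-\subset\Omega$ and $\Omega_+\subset\Omega'$. Since $L_-$ and $L_+$ are of opposite kinds, $\Omega_-$ and $\Omega_+$ are both heavy or both light. By Proposition 4.2(3) they are both heavy.

Lemma 4.3 now gives $\operatorname{ex}(\Omega)\ge2k-2$ and $\operatorname{ex}(\Omega')\ge2k-2$. Therefore
$$\beta(R)\ge\beta(L)\ge(h+2)+2(2k-2)=8k-2,$$
a contradiction. □

We call the side of $R$ given by Proposition 4.4 its *preferred side*. It does not change when further main parts that miss $R$ are added to $\mathcal K$. Indeed, a terminal descendant for the larger collection is a descendant for the smaller one, and it has genus $h+1$, so it is terminal for both.

## 5. THE PREFERRED SIDE AS AN ISOTOPY INVARIANT

A *sweep-out* for a splitting $V\cup_RW$ is a function $f:E\to[0,1]$ such that $f^{-1}(0)$ is a spine of $V$ containing $T$, $f^{-1}(1)$ is a spine of $W$, and the other levels are parallel to $R$. Call $f$ *tame* if every set $F_t\cap f^{-1}(s)$ has a neighborhood in $F_t$ of genus less than $h-1$.

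After a small perturbation, every member $f_u$ of a path of sweep-outs is tame. The spines then meet each $F_t$ in finitely many points, apart from curves and annuli lying in $T$. Moreover, in a generic two-parameter family of functions $f_u|F_t$, each level set has at most three singular points, each with at most four branches. This is the general position used in [RS] and [Jo1].

**Lemma 5.1.** *If $f$ is a tame sweep-out of genus less than $2h$, then there are main parts $K$ and $K'$ with $\max_Kf<\min_{K'}f$.*

**Proof:** By tameness and compactness, there is an $\epsilon>0$ such that $f$ varies by more than $\epsilon$ on every main part. Divide $[0,1]$ into equal intervals of length less than $\epsilon/4$. Let $L_1,\dots,L_m$ be the levels at the interior division points, perturbed very slightly into general position with respect to the $F_t$.

For $1<i<m$ we have $n(L_{i-1}\cup L_i\cup L_{i+1})<18h$. So by Lemma 1.4 there is a main part $K_i$ that misses all three surfaces. It cannot lie between them, so it lies below $L_{i-1}$ or above $L_{i+1}$.

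By the choice of $\epsilon$, $K_2$ lies above and $K_{m-1}$ lies below. Hence for some $i$, $K_i$ lies above $L_{i+1}$ and $K_{i+1}$ lies below $L_i$. □

**Theorem 5.2.** *For every $k\ge3$, the interior of $E$ is a one-cusped hyperbolic 3-manifold of Heegaard genus at least $7k-2$. The genus $7k$ splittings $P_1$ and $P_2$ are homotopic, and every common stabilization of them has genus at least $8k-2$.*

**Proof:** Suppose $R$ is a Heegaard surface of genus less than $2h$. By Lemma 5.1 it is isotopic to an admissible surface. Comparing it with a terminal descendant, Lemma 4.3 gives
$$g(R)\ge(h+1)+(2k-2)+(k-1)=7k-2 .$$
So $g(E)\ge 7k-2$. The manifold $E$ is irreducible, and it is atoroidal by Proposition 4.2(1). It is not Seifert fibered, since an atoroidal Seifert manifold with one boundary torus has genus at most two. So it is hyperbolic [Th]. The two splittings are homotopic by Proposition 3.1.

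Now let $f$ be a tame sweep-out of genus less than $8k-2$. Choose $K,K'$ as in Lemma 5.1, and a level $R_s$ of $f$ between them. This level is admissible for $K\cup K'$. Its preferred side is either the $V$ side or the $W$ side.

We claim that this does not depend on the choices. Suppose $(K_1,s_1,K'_1)$ and $(K_2,s_2,K'_2)$ are two choices, with $s_1\le s_2$. Moving the main parts slightly, we may assume that they lie in distinct $F_t$. At $R_{s_1}$ we can replace $K'_1$ by $K'_2$ without changing the preferred side, by first adding one and then deleting the other. The levels $R_{s_1}$ and $R_{s_2}$ are isotopic in the complement of $K_1\cup K'_2$. At $R_{s_2}$ we can replace $K_1$ by $K_2$. This proves the claim.

The inequality in Lemma 5.1 is an open condition on $f$. So the preferred side is locally constant along a path of tame sweep-outs. It is therefore an isotopy invariant of splittings of genus less than $8k-2$.

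It remains to compute it. Let $Q_i$ be the upper boundary of $Z_i$, a standard surface. By the construction of an amalgamation, any stabilization $R_i$ of $P_i$ is obtained from $Q_i$ by adding thin tubes on its two sides. Take levels $F_t$ just below and just above the copy of $F$ in $Q_i$. They meet $R_i$ only in peripheral curves and in meridians of the tubes. So they contain main parts $K$ and $K'$ on the $V$ side and the $W$ side of $R_i$ respectively. Compressing the tubes shows that $Q_i$ is a terminal descendant of $R_i$.

The heavy side of $Q_1$ is $X_1\cup Z_1$, which lies below. The heavy side of $Q_2$ is $X_2$, which lies above. So, in genus less than $8k-2$, stabilizations of $P_1$ prefer the $V$ side and stabilizations of $P_2$ prefer the $W$ side. They are not isotopic. □

**Remarks:** Before their last stabilization the two splittings have genus $7k-1$, within one of the minimum. They become homotopic after one stabilization, and isotopic only after at least $k-1$. The proof of Proposition 3.1 also generates $\pi_1E$ with $6k$ elements, so the rank of $E$ is less than its genus. The first hyperbolic manifolds with that property are due to Li [Li].

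**Problem:** Does Theorem 5.2 persist in the closed manifolds obtained by long Dehn fillings of $E$? Can two homotopic splittings of genus $g$ need nearly $g$ stabilizations, as the splittings of [HTT] do?

## REFERENCES

[Ba] D. Bachman, *Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds*, Math. Ann. 355 (2013).

[BS] D. Bachman and S. Schleimer, *Distance and bridge position*, Pacific J. Math. 219 (2005).

[BCZ] M. Boileau, D. Collins and H. Zieschang, *Genus 2 Heegaard decompositions of small Seifert manifolds*, Ann. Inst. Fourier 41 (1991).

[CG] A. Casson and C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987).

[Ha] K. Hartshorn, *Heegaard splittings of Haken manifolds have bounded distance*, Pacific J. Math. 204 (2002).

[HTT] J. Hass, A. Thompson and W. Thurston, *Stabilization of Heegaard splittings*, Geom. Topol. 13 (2009).

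[He] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).

[Jo1] J. Johnson, *Bounding the stable genera of Heegaard splittings from below*, J. Topol. 3 (2010).

[Jo2] J. Johnson, *An upper bound on common stabilizations of Heegaard splittings*, arXiv:1107.2127.

[JS] M. Jones and M. Scharlemann, *How a strongly irreducible Heegaard splitting intersects a handlebody*, Topology Appl. 110 (2001).

[Li] T. Li, *Rank and genus of 3-manifolds*, J. Amer. Math. Soc. 26 (2013).

[LQ] T. Li and R. Qiu, *On the degeneration of tunnel numbers under connected sum*, arXiv:1310.5054.

[LM] M. Lustig and Y. Moriah, *Nielsen equivalence in Fuchsian groups and Seifert fibered spaces*, Topology 30 (1991).

[Ma] H. Masur, *Measured foliations and handlebodies*, Ergodic Theory Dynam. Systems 6 (1986).

[Mo] K. Morimoto, *There are knots whose tunnel numbers go down under connected sum*, Proc. Amer. Math. Soc. 123 (1995).

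[RS] H. Rubinstein and M. Scharlemann, *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology 35 (1996).

[ST] M. Scharlemann and M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).

[Sch] J. Schultens, *The classification of Heegaard splittings for (compact orientable surface)$\times S^1$*, Proc. London Math. Soc. 67 (1993).

[SW] J. Schultens and R. Weidmann, *Destabilizing amalgamated Heegaard splittings*, Geom. Topol. Monogr. 12 (2007).

[Ta] K. Takao, *A refinement of Johnson's bounding for the stable genera of Heegaard splittings*, Osaka J. Math. 48 (2011).

[Th] W. Thurston, *Three dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982).

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
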